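\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ass}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tp}[1]{{}^t\!#1}

\begin{document}

\title{Wave front sets of tempered representations of unipotent reduction for $SO(2n+1)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} Waldspurger proved that every irreducible tempered representation of unipotent reduction of a $p$-adic group $SO(2n+1)$ has a wave front set, and gave a formula for it when the parameter has good parity. We give a much shorter proof of both theorems, under the same hypothesis on $p$. The combinatorial part is reduced to two minimum formulas for symbols and the parallelogram law. We obtain the formula without the parity condition on the partitions.

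\bigskip

{\bf Introduction}

Fix an integer $n\geq1$ and a finite extension $F$ of $\mathbb{Q}_p$, with $p>6n+4$. Let $G$ be either of the two forms of $SO(2n+1)$ over $F$, with Lie algebra $\mathfrak g$. Near the identity, the character of an irreducible admissible representation $\pi$ of $G(F)$ has an expansion $\sum c_{\cO}(\pi)\hat I_{\cO}$. Here $\cO$ runs over the nilpotent orbits of $\mathfrak g(F)$ and $\hat I_{\cO}$ is the Fourier transform of the orbital integral. The geometric orbit containing $\cO$ is determined by the Jordan type of $\cO$, which is an orthogonal partition of $2n+1$. Write $\bar{\mathcal N}(\pi)$ for the set of types of those $\cO$ with $c_{\cO}(\pi)\neq0$. When this set has a largest element for the dominance order, that element is the {\it wave front set} of $\pi$.

The representation $\pi$ is {\it of unipotent reduction} if, for some parahoric subgroup $K$ with pro-unipotent radical $K^u$, the $K^u$-fixed vectors of $\pi$ form a nonzero unipotent representation of $K/K^u$. Our aim is a new proof of the main theorem of \cite{W6}.

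\ass{Theorem}{Every irreducible tempered representation of $G(F)$ of unipotent reduction has a wave front set.}

Let $\boldsymbol{\mathcal P}(2m)$ be the set of pairs $(\lambda,\epsilon)$, where $\lambda$ is a symplectic partition of $2m$ and $\epsilon$ assigns a sign to each positive even integer occurring in $\lambda$. Let $\mathfrak{Irr}_{quad}(2n)$ be the union of the sets $\boldsymbol{\mathcal P}(2n^+)\times\boldsymbol{\mathcal P}(2n^-)$ for $n^++n^-=n$. Lusztig's classification attaches to each of its elements a tempered representation $\pi(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$ of one of the two groups $G(F)$. The other representations in the theorem are obtained from such representations of smaller groups by parabolic induction.

A pair $(\lambda,\epsilon)$ defines two representations of a Weyl group: the irreducible generalized Springer representation $\rho_{\lambda,\epsilon}$, and the total one $\brho_{\lambda,\epsilon}$, see 1.2. We show in 4.1 that there is a smallest partition $\lambda'$ such that some $\rho_{\lambda',\epsilon'}$ occurs in $\brho_{\lambda,\epsilon}\otimes sgn$. We call it $\lambda^{min}$. When all parts of $\lambda$ are even, it is by definition the partition so denoted in \cite{W6}. Let $d$ be Spaltenstein's duality, see 2.1.

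\ass{Theorem}{For every $(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)\in\mathfrak{Irr}_{quad}(2n)$, the representation $\pi(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$ has wave front set $d(\lambda^{+,min}\cup\lambda^{-,min})$.}

This is the second theorem of \cite{W6}, where all parts of $\lambda^+$ and $\lambda^-$ are assumed even. The proof given there uses Lusztig's Fourier transform, a long analysis of the endoscopic induction of partitions, an extension of chapter XI of \cite{W2}, and the maximality theorem of \cite{W5}. We use none of these. The closest later work is that of Ciubotaru, Mason-Brown and Okada \cite{CMO}. For $p$ large, it computes the wave front sets of unipotent representations with real infinitesimal character, which here means $\lambda^-=\emptyset$. It rests on a property of the generalized Springer correspondence that is checked type by type. The papers \cite{HLLS} and \cite{AC} concern upper bounds, and unions of wave front sets over packets.

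We keep Waldspurger's starting point, the description of the parahoric restrictions of $\pi$. We also keep his plan, which is to bound the contributions of their constituents and then to reach the bound. As in \cite{BM2}, \cite{O} and \cite{CMO}, we measure each constituent by its Kawanaka wave front set, so that no cancellation has to be controlled. The existence of $\lambda^{min}$ comes from the lowest $W$-type argument of \cite{BM1} and \cite{Ci}, applied to an Iwahori--Matsumoto dual. The link between $\lambda^{min}$ and this dual is in La's paper \cite{La}, where it is used in the opposite direction.

The new part is the combinatorics. Let $T_t(\mu)$ be the sum of the parts of $\mu$ beyond the $t$-th. For the orbit $\lambda$ of a generalized Springer representation, we express $T_t(\tp\lambda)$ as a minimum over the ways of deleting $t$ columns from the corresponding pair of partitions. We do the same for $T_t(\mu)$, where $\mu$ is the wave front set of a unipotent representation of a finite orthogonal group. Each formula contains a quadratic term, and these terms are matched by the identity $(x+y)^2+(x-y)^2=2x^2+2y^2$. This gives the upper bound. Following a path of minimizers gives a constituent that reaches it.

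Section 1 states the general results that we use and derives the criterion for the wave front set. Section 2 proves the two minimum formulas, and Section 3 compares them. Both theorems are proved in Section 4, and Section 5 contains examples. We do not reprove the algorithm for $\lambda^{min}$ that \cite{W6} takes from \cite{W5}. It is not part of either theorem, and it applies unchanged.

\section{Review of known results}

\subsection{Partitions, notation}

We put $\N=\{0,1,\dots\}$. A partition $\gamma=(\gamma_1\geq\gamma_2\geq\cdots)$ is completed by zeros, and we put $\gamma_0=\infty$. Its size is $|\gamma|$ and its transpose is $\tp\gamma$. The union $\gamma\cup\gamma'$ collects the rows of $\gamma$ and $\gamma'$, and the sum $\gamma+\gamma'$ collects their columns. A partition is symplectic, resp. orthogonal, if its odd, resp. nonzero even, parts have even multiplicity. For $t\in\N$, put
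$$S_t(\gamma)=\sum_{1\leq i\leq t}\gamma_i,\qquad T_t(\gamma)=|\gamma|-S_t(\gamma),\qquad f_\gamma(t)=T_t(\tp\gamma)=\sum_{i\geq1}\max(\gamma_i-t,0).$$
Thus $f_\gamma(t)$ counts the boxes left after deleting the first $t$ columns. For partitions of the same size, $\gamma\leq\gamma'$ means that $T_t(\gamma)\geq T_t(\gamma')$ for all $t$, or equivalently that $f_\gamma\leq f_{\gamma'}$. Clearly $f_{\gamma\cup\gamma'}=f_\gamma+f_{\gamma'}$, so the union is increasing in each argument. For $a,u\in\N$, it is also clear that

\medskip
(1) $S_a(\gamma)-au\leq f_\gamma(u)$, with equality if $\gamma_{a+1}\leq u\leq\gamma_a$.
\medskip

We write $\gamma\in\gamma'*\gamma''$ when the Littlewood--Richardson coefficient $c^\gamma_{\gamma'\gamma''}$ is nonzero. It is classical that this implies $\gamma'\cup\gamma''\leq\gamma\leq\gamma'+\gamma''$, and that both extremes belong to $\gamma'*\gamma''$, see \cite{Ma} chapter I. Hence

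\medskip
(2) if $\gamma\in\gamma'*\gamma''$, then $f_\gamma(u)\geq f_{\gamma'}(u)+f_{\gamma''}(u)$ and $f_\gamma(u'+u'')\leq f_{\gamma'}(u')+f_{\gamma''}(u'')$ for all $u,u',u''\in\N$.
\medskip

Let $W_N$ be the Weyl group of type $B_N$. Its irreducible representations are the $\rho(\alpha,\beta)$ with $|\alpha|+|\beta|=N$, the trivial one being $\rho((N),\emptyset)$. Tensoring by the sign character $sgn$ changes $(\alpha,\beta)$ into $(\tp\beta,\tp\alpha)$. Tensoring by the character $sgn_{CD}$, whose kernel is of type $D_N$, changes it into $(\beta,\alpha)$. The restriction of $\rho(\alpha,\beta)$ to $W_{N'}\times W_{N''}$ contains $\rho(\alpha',\beta')\otimes\rho(\alpha'',\beta'')$ if and only if $\alpha\in\alpha'*\alpha''$ and $\beta\in\beta'*\beta''$, see \cite{GP} 6.1.

\subsection{The generalized Springer correspondence}

The set $\boldsymbol{\mathcal P}(2m)$ parametrizes the irreducible equivariant local systems on the nilpotent orbits of $Sp(2m,\C)$. The generalized Springer correspondence is a bijection $(\lambda,\epsilon)\mapsto(k_{\lambda,\epsilon},\rho_{\lambda,\epsilon})$ onto the set of pairs $(k,\rho)$, where $k\in\N$, $k(k+1)\leq2m$, and $\rho$ is an irreducible representation of $W_{m-k(k+1)/2}$.

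We need only the rule that recovers $\lambda$. Let $\tilde\lambda$ be the sequence obtained from $\lambda$ by halving the even parts and replacing each string $(2c+1,\dots,2c+1)$ of equal odd parts by $(c,c+1,\dots,c,c+1)$. Then $\tilde\lambda_1+\dots+\tilde\lambda_j=\lfloor S_j(\lambda)/2\rfloor$. If $k_{\lambda,\epsilon}=k$ and $\rho_{\lambda,\epsilon}=\rho(\alpha,\beta)$, we have the equality of multisets
$$(1)\qquad \{\alpha_i+k+2-2i\}_{i\geq1}\sqcup\{\beta_i-k+1-2i\}_{i\geq1}=\{\tilde\lambda_j+1-j\}_{j\geq1},$$
where the right side is listed in weakly decreasing order. This is the description by symbols of \cite{L2} \S12, normalized as in \cite{La} 1.2. The left side consists of the two rows of the symbol of $(\lambda,\epsilon)$, and their union does not depend on $\epsilon$. For $\epsilon=1$, one has $k=0$ and $(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)=\tilde\lambda$.

The representation $\brho_{\lambda,\epsilon}$ is a sum of representations $\rho_{\lambda',\epsilon'}$ with $k_{\lambda',\epsilon'}=k_{\lambda,\epsilon}$. Each is counted with the multiplicity of the local system $(\lambda,\epsilon)$ in the cohomology sheaves of the intersection complex of $(\lambda',\epsilon')$. In particular,

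\medskip
(2) $\brho_{\lambda,\epsilon}$ is the sum of $\rho_{\lambda,\epsilon}$ and of representations $\rho_{\lambda',\epsilon'}$ with $\lambda'>\lambda$.

\subsection{Finite orthogonal groups}

Let $\mathfrak o$ be the ring of integers of $F$, $\varpi$ a uniformizer and $\Fq$ the residue field. Fix a character $\psi$ of $F$ that is trivial on $\varpi\mathfrak o$ but not on $\mathfrak o$. We also view it as a character of $\Fq$. Put $cay(X)=(1+X/2)(1-X/2)^{-1}$.

Let $\mathsf G$ be a special orthogonal group in $m$ variables over $\Fq$, with Lie algebra $\mathsf g$. Each irreducible unipotent representation of $\mathsf G(\Fq)$ has a symbol, see \cite{L1} chapter 4 or \cite{Ca} 13.8. We write it as a triple $(D;\alpha,\beta)$, where $D\in\mathbb Z$ and $m=2|\alpha|+2|\beta|+\lceil D^2/2\rceil$, with the identification $(D;\alpha,\beta)=(-D;\beta,\alpha)$. The usual rows are $(\alpha_i+A-i)_{i\leq A}$ and $(\beta_i+B-i)_{i\leq B}$, with $A-B=D$. Two symbols are in the same family when they have the same entries. Alvis--Curtis duality sends $(D;\alpha,\beta)$ to $(D;\tp\beta,\tp\alpha)$.

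Let $e\in\mathsf g(\Fq)$ be nilpotent. An $\mathfrak{sl}_2$-triple defines gradings of the natural module and of $\mathsf g$, which we normalize so that $e$ has degree $-2$. The group $U_e=cay(\mathsf g_{\geq2}(\Fq))$ has the character $\chi_e(cay(X))=\psi(\mathrm{tr}(eX))$. The representation induced from $\chi_e$ is a multiple of Kawanaka's generalized Gelfand--Graev representation. The following result is due to Lusztig, \cite{L3} theorem 11.2. See \cite{AA} for the closure order, and \cite{T} \S\S14--15 for all good $p$.

\medskip
(1) Let $\sigma$ have symbol $(D;\alpha,\beta)$. Among the Jordan types of those $e$ for which $\sigma|_{U_e}$ contains $\chi_e$, there is a largest one, denoted $\mu(D;\alpha,\beta)$. It is the special partition whose Springer representation lies in the family of $(D;\tp\beta,\tp\alpha)$.
\medskip

Let us make this explicit for $\mu=\mu(D;\alpha,\beta)$. That $\mu$ is special means that $\mu_j\equiv\mu_{j+1}$ whenever $j\geq1$ and $j\not\equiv m$, and that $\mu_1$ is odd if $m$ is odd. Here and below, congruences are modulo $2$. For $M\equiv m$ large, the entries of the symbol of the Springer representation of $\mu$ are the $\lfloor(\mu_j+M-j)/2\rfloor$ for $j\leq M$, see \cite{Ca} 13.3. Doubling all entries and subtracting $M$, we get
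$$(2)\qquad\{2(\tp\beta)_i+D-2i\}_{i\geq1}\sqcup\{2(\tp\alpha)_i-D-2i\}_{i\geq1}=\{\mu_j-j-\eta_j\}_{j\geq1},$$
where $\eta_j\in\{0,1\}$ and $\eta_j\equiv\mu_j+m-j$. The right side is again in weakly decreasing order.

\subsection{Characterization of the wave front set}

Write $G=SO(V)$, where the quadratic space $V$ has unit discriminant. Consider the lattices $L\subset V$ such that $\varpi L^*\subset L\subset L^*$, where $L^*$ is the dual lattice. The spaces $\ell'=L/\varpi L^*$ and $\ell''=L^*/L$ are quadratic spaces over $\Fq$, of odd and even dimension respectively. The lattice $L$ defines a parahoric subgroup $K$ with $K/K^u=SO(\ell')\times SO(\ell'')$. Let $\pi_L$ be the representation of this finite group on the $K^u$-fixed vectors of $\pi$.

The definitions of $U_e$ and $\chi_e$ extend to this product. Let $\mathcal M(\pi)$ be the set of Jordan types of $e$ on $\ell'\oplus\ell''$, for all pairs $(L,e)$ such that $\pi_L|_{U_e}$ contains $\chi_e$. The next statement goes back to Barbasch and Moy \cite{BM2}, see also \cite{O}. We include the proof to make clear that $p>6n+4$ suffices.

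\ass{Proposition}{If $\pi$ is irreducible of depth zero, then $\bar{\mathcal N}(\pi)$ and $\mathcal M(\pi)$ have the same maximal elements.}

We use two general theorems on characters.

\medskip
(1) For $\pi$ of depth zero, its character satisfies $\Theta_\pi(cay(X))=\sum c_{\cO}(\pi)\hat I_{\cO}(X)$ for all regular topologically nilpotent $X$.
\medskip

This is \cite{De} theorem 3.5.2, following \cite{W1}. Its hypotheses hold, with the Cayley transform and the trace form, because $p>3(h-1)$ for the Coxeter number $h=2n$. The coefficients are the same as for the exponential, since the $\hat I_{\cO}$ are homogeneous and are locally constant on the regular set.

\medskip
(2) If $\cO$ is maximal among the orbits with $c_{\cO}(\pi)\neq0$, then $c_{\cO}(\pi)>0$.
\medskip

This is \cite{MW} I.16--17, and it holds for irreducible representations of any reductive group over $F$. In particular it applies if $c_{\cO}(\pi)\neq0$ and the type of $\cO$ is maximal in $\bar{\mathcal N}(\pi)$.

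\medskip
Proof of the proposition. Fix $(L,e)$. Let $\mathfrak k$ be the stabilizer of $L$ in $\mathfrak g(F)$, and let $X\mapsto\bar X$ be the reduction map from $\mathfrak k$ onto $\mathsf g=\mathfrak{so}(\ell')\oplus\mathfrak{so}(\ell'')$. Its kernel is the annihilator of $\mathfrak k$ for the pairing $\psi(\mathrm{tr}(XY))$. Let $\varphi$ be the function on $G(F)$ equal to $\chi_e^{-1}$ on the preimage of $U_e$ in $K$, and to zero elsewhere. The orthogonal of $\mathsf g_{\geq2}$ is $\mathsf g_{\geq-1}$. So the Fourier transform of $\varphi\circ cay$ is a positive multiple of the characteristic function of the open set
$$\Omega=\{X\in\mathfrak k;\ \bar X\in e+\mathsf g_{\geq-1}\}.$$
Applying (1) to $\varphi$, we find that the multiplicity of $\chi_e$ in $\pi_L$ is a positive multiple of
$$(3)\qquad\sum_{\cO}c_{\cO}(\pi)\,\mathrm{vol}(\cO\cap\Omega).$$
The rank of an endomorphism does not increase on reducing modulo $\varpi$, or on passing to an associated graded space. So $\mathrm{rk}\,X^j\geq\mathrm{rk}\,\bar X^j\geq\mathrm{rk}\,e^j$ for all $X\in\Omega$ and all $j$. Hence a nilpotent element of $\Omega$ has type at least that of $e$. By (3), every element of $\mathcal M(\pi)$ is bounded above by an element of $\bar{\mathcal N}(\pi)$.

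It remains to show that a maximal element $\mu$ of $\bar{\mathcal N}(\pi)$ lies in $\mathcal M(\pi)$. Choose $\cO$ of type $\mu$ with $c_{\cO}(\pi)\neq0$, and $X\in\cO$. The space $V$ is an orthogonal sum of pairs of dual isotropic Jordan blocks of $X$, and of single blocks of odd size. Choose Jordan bases, dual up to signs and order for each pair of blocks. On each single block, choose the basis so that the Gram matrix is antidiagonal with entries $\pm c$, where $c$ has valuation $0$ or $1$. These bases span a lattice $L$ as above. We have $X\in\mathfrak k$, and $e=\bar X$ has type $\mu$. For this pair $(L,e)$, only orbits of type $\mu$ contribute to (3), by maximality. Their contributions are nonnegative by (2), and that of $\cO$ is positive because $X\in\Omega$. So $\mu\in\mathcal M(\pi)$. $\square$

\subsection{The representations $\pi(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$}

Let $\rho^\pm=\rho(\alpha^\pm,\beta^\pm)$ be irreducible representations of groups $W_{N^\pm}$. Write $N^\pm=N_1^\pm+N_2^\pm$ in all possible ways. Restrict $\rho^+\otimes\rho^-$ to the product of the four groups $W_{N_i^\pm}$, twist by $sgn_{CD}$ on the factor $W_{N_2^-}$, and induce to $W_{N_1^++N_1^-}\times W_{N_2^++N_2^-}$. Let $\mathcal C(\rho^+,\rho^-)$ be the set of quadruples of partitions $\bc=(\alpha^1,\beta^1,\alpha^2,\beta^2)$ such that $\rho(\alpha^1,\beta^1)\otimes\rho(\alpha^2,\beta^2)$ occurs in one of the resulting representations. By 1.1, this means that there are eight partitions $\alpha^{i\pm},\beta^{i\pm}$ such that
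$$(1)\qquad\alpha^i\in\alpha^{i+}*\alpha^{i-},\qquad\beta^i\in\beta^{i+}*\beta^{i-}\qquad(i=1,2),$$
$$(2)\qquad\alpha^+\in\alpha^{1+}*\alpha^{2+},\quad\beta^+\in\beta^{1+}*\beta^{2+},\quad\alpha^-\in\alpha^{1-}*\beta^{2-},\quad\beta^-\in\beta^{1-}*\alpha^{2-}.$$

Let $\pi=\pi(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$ be as in \cite{W3} 1.3, and let $\hat\pi$ be its Aubert--Zelevinsky dual. Put
$$(3)\qquad k^\pm=k_{\lambda^\pm,\epsilon^\pm},\qquad D_1=k^++k^-+1,\qquad D_2=k^+-k^-.$$
Exactly one of $D_1$, $D_2$ is odd. In a pair of symbols with these defects, the symbol of odd defect refers to $SO(\ell')$ and the other to $SO(\ell'')$. Lusztig's construction \cite{L4} determines the parahoric restrictions of $\hat\pi$, see \cite{W3} proposition 1.11. We need only their constituents.

\medskip
(4) As $L$ varies, the pairs of symbols of the irreducible constituents of the $\hat\pi_L$ are exactly the pairs $(D_1;\alpha^1,\beta^1)$, $(D_2;\alpha^2,\beta^2)$ with $\bc\in\mathcal C(\rho^+,\rho^-)$, where $\rho^\pm$ runs over the irreducible constituents of $\brho_{\lambda^\pm,\epsilon^\pm}$.
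\medskip

{\bf Remark.} In \cite{W3}, this operation is called $\rho\iota$ and is defined in four cases, because the odd group is always put first and $\alpha$ is always put in the longer row. The defects there are $2r'+1$ and $2|r''|$, which equal $D_1$ and $|D_2|$ in some order. The twist is on the group of smaller defect, on the side $-$ if $k^+>k^-$ and on the side $+$ if $k^+<k^-$. Moving the twist from one side to the other exchanges $\alpha^2$ and $\beta^2$. Our sign convention for $D_2$ accounts for this exchange, which has no effect on the symbol if $D_2=0$.

\medskip
Parahoric restriction transforms Aubert--Zelevinsky duality into Alvis--Curtis duality, see \cite{W3} 1.7. Conditions (1) and (2) are preserved when every pair $(\alpha,\beta)$ is replaced by $(\tp\beta,\tp\alpha)$. Therefore

\medskip
(5) assertion (4) holds for $\pi$ in place of $\hat\pi$, with $\brho_{\lambda^\pm,\epsilon^\pm}\otimes sgn$ in place of $\brho_{\lambda^\pm,\epsilon^\pm}$.

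\section{Duality, symbols, minimum formulas}

\subsection{Corners and duality}

Call $t\in\N$ a {\it corner} of a partition $\nu$ if $\nu_t>\nu_{t+1}$. In particular $0$ is a corner. Let $\kappa$ be another partition, of any size.

\medskip
(1) If $T_t(\kappa)\leq T_t(\nu)$ at every corner $t$ of $\nu$, the same holds for all $t$.
\medskip

Indeed, $t\mapsto T_t(\kappa)$ is convex and nonincreasing, while $t\mapsto T_t(\nu)$ is affine between consecutive corners and is zero from the last corner on.

\medskip
(2) If $\nu$ is orthogonal and $t$ is a corner of $\nu$, then $T_t(\nu)\equiv|\nu|+t$.
\medskip

Indeed, an even number of the parts $\nu_1,\dots,\nu_t$ are even.

Let $\lambda$ be a symplectic partition of $2n$. Its dual $d(\lambda)$ is the largest orthogonal partition of $2n+1$ that is $\leq\tp\lambda+(1)$; see \cite{CM} 6.3 for its existence. In other words,

\medskip
(3) an orthogonal partition $\mu$ of $2n+1$ satisfies $\mu\leq d(\lambda)$ if and only if $T_t(\mu)\geq f_\lambda(t)$ for all $t$.
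\medskip

In particular, $d$ reverses the order.

\subsection{The minimum formula, symplectic case}

Let $(\lambda,\epsilon)\in\boldsymbol{\mathcal P}(2m)$, with $k_{\lambda,\epsilon}=k$ and $\rho_{\lambda,\epsilon}=\rho(\alpha,\beta)$. For $u,v\in\N$, put
$$\Psi(u,v)=2f_\alpha(u)+2f_\beta(v)+\left\lfloor\frac{(2k+1+u-v)^2}4\right\rfloor.$$
By a {\it path} we mean a sequence $(u(t),v(t))_{t\in\N}$ that starts at $(0,0)$ and in which each step adds $1$ to exactly one coordinate.

\ass{Lemma}{(i) We have $f_\lambda(u+v)\leq\Psi(u,v)$ for all $u,v$.

(ii) There is a path such that $f_\lambda(t)=\Psi(u(t),v(t))$ for all $t$.}

Proof. Take twice the sum of the $j$ largest terms on each side of 1.2(1). On the left, this is a maximum over the ways of taking the first $a$ terms of one row and the first $b$ terms of the other, with $a+b=j$. After adding $j(j-1)$ to both sides, we get
$$2\lfloor S_j(\lambda)/2\rfloor=\max_{a+b=j}\big[2S_a(\alpha)+2S_b(\beta)+(a-b)(2k+1-a+b)\big].$$
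By 1.1(1), $f_\lambda(t)$ is the maximum of $S_j(\lambda)-jt$. It is reached when $j$ is the number of parts greater than $t$. For that $j$, the sum $S_j(\lambda)$ is even, since $\lambda$ is symplectic. So $f_\lambda(t)$ is also the maximum of $2\lfloor S_j(\lambda)/2\rfloor-jt$. Since $(a+b)(u+v)=2au+2bv-(a-b)(u-v)$, we obtain
$$(1)\qquad f_\lambda(u+v)=\max_{a,b\in\N}\big[2(S_a(\alpha)-au)+2(S_b(\beta)-bv)+x(y-x)\big],$$
where $x=a-b$ and $y=2k+1+u-v$. The three terms in the bracket are at most $2f_\alpha(u)$, $2f_\beta(v)$ and $\lfloor y^2/4\rfloor$. This proves (i).

Put $z=y-2x$. All three bounds are reached, so that $f_\lambda(u+v)=\Psi(u,v)$, as soon as $a,b$ satisfy
$$(2)\qquad\alpha_{a+1}\leq u\leq\alpha_a,\qquad\beta_{b+1}\leq v\leq\beta_b,\qquad|z|\leq1.$$
We walk along the borders of the two diagrams while keeping (2). Start from $u=v=0$ and $a=b+k$, with $b$ large. Then (2) holds, with $z=1$. A {\it move on $\alpha$} increases $u$ by $1$ if $u<\alpha_a$ (a horizontal move). Otherwise it decreases $a$ by $1$ (a vertical move; then $a\geq1$, as $\alpha_0=\infty$). It preserves the first condition of (2), and it increases $z$ by $1$ if horizontal and by $2$ if vertical. Moves on $\beta$ are defined likewise, and they decrease $z$ by $1$ or $2$. Now repeat the following rule.

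\smallskip
If $z=-1$, move on $\alpha$. If $z=1$, move on $\beta$. If $z=0$, make one horizontal move if there is one, and otherwise make both vertical moves.
\smallskip

This rule preserves (2). Only finitely many vertical moves can occur, so the successive distinct values of $(u,v)$ form a path. This proves (ii). $\square$

\subsection{The minimum formula, orthogonal case}

Let $(D;\alpha,\beta)$ be a symbol as in 1.3. Put $\mu=\mu(D;\alpha,\beta)$ and $m=|\mu|$. For $u,v\in\N$, put
$$\Phi(u,v)=2f_\alpha(u)+2f_\beta(v)+\left\lceil\frac{(D+u-v)^2}2\right\rceil.$$
Since $\lceil x^2/2\rceil\equiv x$ for every integer $x$, we have

\medskip
(1) $\Phi(u,v)\equiv m+u+v$.

\ass{Lemma}{For all $t\in\N$ we have $T_t(\mu)\leq\min_{u+v=t}\Phi(u,v)$, with equality if $t$ is a corner of $\mu$.}

Proof. Put $H_t=\eta_1+\dots+\eta_t$, and let $\delta\in\{0,1\}$ be the parity of $m$. Summing the $t$ largest terms on each side of 1.3(2) gives
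$$\max_{u+v=t}\big[2S_u(\tp\alpha)+2S_v(\tp\beta)-D(u-v)-u^2-v^2-t\big]=S_t(\mu)-\frac{t(t+1)}2-H_t.$$
We have $u^2+v^2=(t^2+(u-v)^2)/2$ and $m=2|\alpha|+2|\beta|+(D^2+\delta)/2$. So the equality becomes
$$\min_{u+v=t}\Big[2f_\alpha(u)+2f_\beta(v)+\frac{(D+u-v)^2}2\Big]=T_t(\mu)+H_t-\frac{t+\delta}2.$$
Rounding up, we find that $\min\Phi-T_t(\mu)=H_t-\lfloor(t+\delta)/2\rfloor$. As $\mu$ is special, we have $\eta_j+\eta_{j+1}=1$ for $j\not\equiv m$, and $\eta_1=1$ if $m$ is odd. So this difference is $0$ or $1$. At a corner it is even, by (1) and 2.1(2). $\square$

\section{The largest constituent}

\subsection{Statement}

In this section we fix $(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)\in\mathfrak{Irr}_{quad}(2n)$. Put $\lambda=\lambda^+\cup\lambda^-$ and $\rho^\pm=\rho_{\lambda^\pm,\epsilon^\pm}=\rho(\alpha^\pm,\beta^\pm)$. Define $k^\pm$, $D_1$, $D_2$ by 1.5(3), so that $D_1\pm D_2=2k^\pm+1$. For $\bc=(\alpha^1,\beta^1,\alpha^2,\beta^2)\in\mathcal C(\rho^+,\rho^-)$, put
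$$\mu^i=\mu(D_i;\alpha^i,\beta^i),\qquad\mu(\bc)=\mu^1\cup\mu^2.$$
The partition $\mu(\bc)$ is orthogonal. Its size is $2n+1$, because
$$\lceil D_1^2/2\rceil+\lceil D_2^2/2\rceil=k^+(k^++1)+k^-(k^-+1)+1.$$

\ass{Proposition}{(i) For every $\bc\in\mathcal C(\rho^+,\rho^-)$, we have $\mu(\bc)\leq d(\lambda)$.

(ii) There exists $\bc\in\mathcal C(\rho^+,\rho^-)$ such that $\mu(\bc)=d(\lambda)$.}

\subsection{Comparison of the two formulas}

Let $\bc\in\mathcal C(\rho^+,\rho^-)$. Let $\Psi^\pm$ be the function of 2.2 for $(\lambda^\pm,\epsilon^\pm)$, and let $\Phi^i$ be the function of 2.3 for $(D_i;\alpha^i,\beta^i)$. For $w=(u_1,v_1,u_2,v_2)\in\N^4$, put
\begin{align*}
\Phi_{\bc}(w)&=\Phi^1(u_1,v_1)+\Phi^2(u_2,v_2),\\
\Psi(w)&=\Psi^+(u_1+u_2,v_1+v_2)+\Psi^-(u_1+v_2,v_1+u_2),\\
A_{\bc}(w)&=f_{\alpha^1}(u_1)+f_{\beta^1}(v_1)+f_{\alpha^2}(u_2)+f_{\beta^2}(v_2),\\
B(w)&=f_{\alpha^+}(u_1+u_2)+f_{\beta^+}(v_1+v_2)+f_{\alpha^-}(u_1+v_2)+f_{\beta^-}(v_1+u_2).
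\end{align*}

\ass{Lemma}{We have $\Phi_{\bc}(w)\geq\Psi(w)$. If $A_{\bc}(w)=B(w)$, then $\Phi_{\bc}(w)\leq\Psi(w)+1$.}

Proof. Apply the first inequality of 1.1(2) to the relations 1.5(1), and the second to the relations 1.5(2). This gives
$$A_{\bc}(w)\ \geq\ \sum_{i=1,2}\ \sum_{\zeta=\pm}\big(f_{\alpha^{i\zeta}}(u_i)+f_{\beta^{i\zeta}}(v_i)\big)\ \geq\ B(w).$$
Put $x_i=D_i+u_i-v_i$. Since $D_1\pm D_2=2k^\pm+1$, the difference $\Phi_{\bc}(w)-\Psi(w)$ is the sum of $2(A_{\bc}(w)-B(w))$ and
$$\left\lceil\frac{x_1^2}2\right\rceil+\left\lceil\frac{x_2^2}2\right\rceil-\left\lfloor\frac{(x_1+x_2)^2}4\right\rfloor-\left\lfloor\frac{(x_1-x_2)^2}4\right\rfloor.$$
By the parallelogram law, this last number is $0$ if $x_1$ and $x_2$ are both even, and $1$ otherwise. $\square$

\subsection{Proof of (i) of Proposition 3.1}

Let $t$ be a corner of $\mu=\mu(\bc)$. Let $t_i$ be the number of parts of $\mu^i$ that are greater than $\mu_{t+1}$. Then $t_i$ is a corner of $\mu^i$, and we have $t=t_1+t_2$ and $T_t(\mu)=T_{t_1}(\mu^1)+T_{t_2}(\mu^2)$. By Lemma 2.3, there is $w$ with $u_i+v_i=t_i$ and $T_t(\mu)=\Phi_{\bc}(w)$. Lemmas 3.2 and 2.2(i) give
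$$T_t(\mu)\geq\Psi(w)\geq f_{\lambda^+}(t)+f_{\lambda^-}(t)=f_\lambda(t).$$
By 2.1(1), applied to $\kappa=\tp\lambda$, the inequality $T_t(\mu)\geq f_\lambda(t)$ extends to all $t$. Hence $\mu\leq d(\lambda)$ by 2.1(3). $\square$

\subsection{Proof of (ii) of Proposition 3.1}

Choose paths $(u^\pm(t),v^\pm(t))$ as in Lemma 2.2(ii). Think of step $t$ of the path $\pm$ as deleting the leftmost remaining column of $\alpha^\pm$ if $u^\pm$ increases, and of $\beta^\pm$ if $v^\pm$ increases. Let $h_t^\pm\geq0$ be the length of that column. Every nonempty column is eventually deleted, because $\Psi^\pm(u^\pm(t),v^\pm(t))=f_{\lambda^\pm}(t)$ vanishes for large $t$.

Give each $t\geq1$ one of four labels, according to the two partitions that lose a column at step $t$:
$$\begin{array}{c|cc}&\alpha^-&\beta^-\\ \hline\alpha^+&\alpha^1&\alpha^2\\ \beta^+&\beta^2&\beta^1\end{array}$$
Fix a label $\gamma$, and let $t$ run in increasing order over the steps with this label. The $h_t^+$ are lengths of columns of a single partition, taken from left to right, so they decrease weakly. The same holds for the $h_t^-$. Let $\gamma^+$ and $\gamma^-$ be the partitions with these columns, and define the partition $\gamma$ to be $\gamma^+\cup\gamma^-$. Its successive columns have lengths $h_t^++h_t^-$.

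This defines a quadruple $\bc=(\alpha^1,\beta^1,\alpha^2,\beta^2)$ and eight partitions $\alpha^{i\pm},\beta^{i\pm}$, which satisfy 1.5(1). Reading the rows and the columns of the table, we have
$$\alpha^+=\alpha^{1+}+\alpha^{2+},\quad\beta^+=\beta^{1+}+\beta^{2+},\quad\alpha^-=\alpha^{1-}+\beta^{2-},\quad\beta^-=\beta^{1-}+\alpha^{2-}.$$
So 1.5(2) holds too, and $\bc\in\mathcal C(\rho^+,\rho^-)$.

Let $t$ be a corner of $\nu=d(\lambda)$. Let $w=(u_1,v_1,u_2,v_2)$ count the labels $\alpha^1,\beta^1,\alpha^2,\beta^2$ among the steps $1,\dots,t$. The two pairs appearing in the definition of $\Psi(w)$ are the $(u^\pm(t),v^\pm(t))$, so $\Psi(w)=f_\lambda(t)$. Both $A_{\bc}(w)$ and $B(w)$ equal $\sum_{s>t}(h_s^++h_s^-)$. By Lemma 3.2 and 2.1(3),
$$\Phi_{\bc}(w)\leq f_\lambda(t)+1\leq T_t(\nu)+1.$$
By 2.3(1) and 2.1(2), both $\Phi_{\bc}(w)$ and $T_t(\nu)$ have the parity of $t+1$. So $\Phi_{\bc}(w)\leq T_t(\nu)$. With Lemma 2.3, this gives
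$$T_t(\mu(\bc))\leq T_{u_1+v_1}(\mu^1)+T_{u_2+v_2}(\mu^2)\leq\Phi_{\bc}(w)\leq T_t(\nu).$$
By 2.1(1), we conclude that $\mu(\bc)\geq\nu$. Equality follows from (i). $\square$

\section{The wave front set of $\pi(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$}

\subsection{The partition $\lambda^{min}$}

Fix $m$ and $k$ with $N=m-k(k+1)/2\geq0$. We call $\lambda$ the {\it support} of $\rho_{\lambda,\epsilon}$. Lusztig attaches to $(m,k)$ a graded Hecke algebra $\mathbb H$, whose central parameter we specialize to $1$. It is generated by $\C[W_N]$ and by the polynomial functions on the reflection representation. The relations are $\xi s-s\,s(\xi)=c_s\langle\xi,\check\alpha_s\rangle$, for linear forms $\xi$ and simple reflections $s$, where the $c_s$ are constants.

Consider triples $(x,y,\tau)$ of the following kind. The elements $x,y\in\mathfrak h=\mathfrak{sp}(2m,\C)$ satisfy $[x,y]=2y$, with $x$ semisimple and $y$ nilpotent, of type $\lambda(y)$. The term $\tau$ is a character of the component group $A(x,y)$ of their common centralizer in $Sp(2m,\C)$. It is required to be the pullback of at least one character $\epsilon$ of $A(y)$ with $k_{\lambda(y),\epsilon}=k$. Each triple defines a standard $\mathbb H$-module $E(x,y,\tau)$. Lusztig's classification gives the following facts, see \cite{L5} \S\S8, 10 and \cite{L6} theorems 1.15 and 1.21. A summary is in \cite{Ci} \S3.

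\medskip
(1) The restriction of $E(x,y,\tau)$ to $W_N$ is the sum of the $\brho_{\lambda(y),\epsilon}$, over the $\epsilon$ that pull back to $\tau$ and satisfy $k_{\lambda(y),\epsilon}=k$.

\smallskip
(2) The module $E(x,y,\tau)$ has a unique simple quotient $\bar E(x,y,\tau)$, and every simple module arises in this way. Its other composition factors are of the form $\bar E(x,y',\tau')$, where $y$ lies in the boundary of the orbit of $y'$ under the centralizer $Z(x)$.

\smallskip
(3) If $x$ is the neutral element of an $\mathfrak{sl}_2$-triple containing $y$, then $A(x,y)=A(y)$ and $E(x,y,\tau)$ is simple.
\medskip

In (2), we have $\lambda(y')>\lambda(y)$. To see this, let $\mathfrak h_i$ denote the eigenspaces of $\mathrm{ad}(x)$. Since $[\mathfrak h,y]\cap\mathfrak h_2=[\mathfrak h_0,y]$, the $Z(x)$-orbit of $y$ is open in the set of elements of $\mathfrak h_2$ of type $\lambda(y)$. So it cannot lie in the boundary of another orbit of the same type.

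\ass{Proposition}{Let $(\lambda,\epsilon)\in\boldsymbol{\mathcal P}(2m)$. Among the supports of the irreducible constituents of $\brho_{\lambda,\epsilon}\otimes sgn$, there is a smallest one, $\lambda^{min}$.}

Proof. Take $k=k_{\lambda,\epsilon}$. By (1) and (3), $\brho_{\lambda,\epsilon}$ is the restriction of a simple $\mathbb H$-module. The assignments $s\mapsto-s$ and $\xi\mapsto-\xi$ define an automorphism of $\mathbb H$. Twisting by it, we see that $\brho_{\lambda,\epsilon}\otimes sgn$ is also the restriction of a simple module, say $\bar E(x,y,\tau)$.

By (1) and 1.2(2), all $W_N$-constituents of $E(x,y,\tau)$ have support $\geq\lambda(y)$, and at least one has support $\lambda(y)$. For the same reason, the constituents of the other composition factors $\bar E(x,y',\tau')$ have support $\geq\lambda(y')>\lambda(y)$. So a constituent of support $\lambda(y)$ occurs in $\bar E(x,y,\tau)$, and $\lambda^{min}=\lambda(y)$ has the required property. $\square$

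\subsection{Proof of the second theorem}

Let $\pi=\pi(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$. Consider the partitions $\mu(\bc)$ for $\bc\in\mathcal C(\rho^+,\rho^-)$, where $\rho^\pm$ runs over the irreducible constituents of $\brho_{\lambda^\pm,\epsilon^\pm}\otimes sgn$. By 1.5(5) and 1.3(1), they belong to $\mathcal M(\pi)$, and every element of $\mathcal M(\pi)$ is bounded above by one of them.

Let $\nu^\pm$ be the support of $\rho^\pm$. Apply Proposition 3.1 to the quadruple corresponding to $(k^+,\rho^+)$ and $(k^-,\rho^-)$. It shows that, for fixed $\rho^\pm$, the $\mu(\bc)$ have the largest element $d(\nu^+\cup\nu^-)$. By Proposition 4.1, we have $\nu^\pm\geq\lambda^{\pm,min}$, with equality for a suitable choice of $\rho^\pm$. Since $d$ reverses the order, $\mathcal M(\pi)$ has the largest element $d(\lambda^{+,min}\cup\lambda^{-,min})$. By Proposition 1.4, this is the wave front set of $\pi$. $\square$

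\medskip
{\bf Remark.} Use 1.5(4) and 1.2(2) in place of 1.5(5) and Proposition 4.1. The same argument then shows that $\hat\pi$ has wave front set $d(\lambda^+\cup\lambda^-)$. This is the main theorem of \cite{W4} for these parameters.

\subsection{Conclusion}

We deduce the first theorem by the usual induction argument, as in \cite{W4} 3.4. Let $\pi$ be irreducible, tempered and of unipotent reduction. In Lusztig's classification (\cite{L4}, \cite{W3} 1.3), separate the eigenvalues $\pm1$ of the image of Frobenius from the others. This writes $\pi$ as the full induced representation of an irreducible representation $\pi_M$ of a Levi subgroup $M=\prod GL(m_j)\times SO(2n_0+1)$. The factors of $\pi_M$ are twists of Steinberg representations and a representation $\pi(\lambda^+,\epsilon^+,\lambda^-,\epsilon^-)$, the latter being absent if $n_0=0$. Steinberg representations are generic, so their wave front set is the regular orbit. By 4.2, $\pi_M$ therefore has a wave front set $\boldsymbol{\cO}_M$.

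Parabolic induction sends each $\hat I_{\cO_M}$ to a nonzero combination, with positive coefficients, of distributions $\hat I_{\cO}$. These orbits $\cO$ lie in the geometric orbit induced from that of $\cO_M$, see \cite{MW} II.1.3. Induction of geometric orbits preserves the closure order and the codimension, so it is strictly increasing. Hence every element of $\bar{\mathcal N}(\pi)$ is at most the orbit induced from $\boldsymbol{\cO}_M$, and only the $\cO_M\subset\boldsymbol{\cO}_M$ contribute to that orbit. By 1.4(2), their contributions do not cancel. So the orbit induced from $\boldsymbol{\cO}_M$ is the wave front set of $\pi$. $\square$

\section{Examples}

\subsection{The construction of 3.4}

Take $k^+=1$, $\rho^+=\rho(\emptyset,(2))$ and $k^-=0$, $\rho^-=\rho(\emptyset,(1))$. By 1.2(1), the supports are $(2,2,2)$ and $(1,1)$. We have $n=4$, $D_1=2$ and $D_2=1$. The path $+$ can be chosen to begin with $(0,0),(0,1),(0,2)$, and the path $-$ with $(0,0),(0,1),(1,1)$. Step $1$ has label $\beta^1$ and gives a column of length $2$. Step $2$ has label $\beta^2$ and gives a column of length $1$.

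We obtain the symbols $(2;\emptyset,(1,1))$ and $(1;\emptyset,(1))$. They are those of the Steinberg representations of the nonsplit $SO(6)$ and of $SO(3)$ over $\Fq$. The wave front sets are $(5,1)$ and $(3)$, and their union is $(5,3,1)=d(2,2,2,1,1)$.

\subsection{Two wave front sets}

If $\epsilon^+$ and $\epsilon^-$ are trivial, then $k^\pm=0$ and $\brho_{\lambda^\pm,1}$ contains the trivial representation. So $\lambda^{\pm,min}=(1^{2n^\pm})$, and the wave front set is the regular orbit $(2n+1)$.

If $\lambda^+=(2n)$, $\epsilon^+=-1$ and $\lambda^-=\emptyset$, then $G$ is the nonsplit form, $k^+=1$, and $\brho_{\lambda^+,\epsilon^+}$ is the trivial representation of $W_{n-1}$. By 1.2(1), the sign representation has support $(2,1^{2n-2})$. The wave front set is therefore $(2n-1,1,1)$. Both results agree with those of \cite{W6} 5.3.

\end{document}
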